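# Splitting for overflow probabilities in Jackson networks has complexity Θ(n²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the probability that a given set of stations in a stable Jackson network holds $n$ customers before the network empties. Blanchet, Leder and Shi bounded the cost of estimating it by splitting by $O(n^{2\beta+1})$, where $\beta\ge1$ is the number of bottlenecks in the set. We construct an explicit importance function for which ordinary splitting costs $O(n^3)$ and splitting with Russian roulette costs $O(n^2)$, for every network and every $\beta$. We prove that every unbiased splitting scheme costs $\Omega(n^2)$. For a busy period started from the empty state, we also give an estimator of a different type that costs $O(\log n)$, improving Blanchet's $O(n)$.

## 1. Introduction

### 1.1 Setting

Fix an open Jackson network with stations $[d]=\{1,\dots,d\}$, arrival rates $\lambda_i$, service rates $\mu_i$, routing matrix $P$ and exit probabilities $P_{i0}$. Open means that each station can be reached from outside and has a route to the exit. We assume that all traffic intensities satisfy $\rho_i<1$, and we normalize $\sum_i(\lambda_i+\mu_i)=1$.

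Let the index $0$ denote the outside. Put $a_{00}=0$, $a_{0j}=\lambda_j$, and $a_{ij}=\mu_iP_{ij}$ for $i\ge1$. We use the conventions $e_0=0$, $y_0=\infty$ and $\rho_0=1$, and $|\cdot|$ is the $\ell^1$ norm.

The queue-length chain $(Q_k)$ on $\mathbb Z_+^d$ draws a pair $(i,j)$ with probability $a_{ij}$. It moves from $y$ to $y-e_i+e_j$ if $y_i>0$, and otherwise stays at $y$. Its kernel is $K$ and its stationary law is $\pi(y)=\prod_i(1-\rho_i)\rho_i^{y_i}$.

Fix a nonempty set $\mathcal V\subseteq[d]$ and let $V(y)=\sum_{i\in\mathcal V}y_i$. Define
$$T_0=\inf\{k\ge1:Q_k=0\},\qquad T_n=\inf\{k\ge1:V(Q_k)\ge n\},\qquad p_n(y)=\mathbb P_y(T_n<T_0).$$
Put $\rho_*=\max_{i\in\mathcal V}\rho_i$, $S=\{i\in\mathcal V:\rho_i=\rho_*\}$ and $\beta=|S|$.

We want to estimate $p_n(x)$ for fixed $x$ and large $n$. The *cost* of an unbiased estimator is the expected number of operations needed to reach relative root mean square error $\varepsilon\le1$ by averaging independent runs. An operation is an arithmetic operation, a comparison, or the generation of a uniform random variable. Constants $c,C>0$ may depend on the network, $\mathcal V$ and $x$, but never on $n$.

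### 1.2 Previous results

- Dean and Dupuis [5] proved that splitting has subexponential cost when its levels come from a suitable subsolution.
- Blanchet, Leder and Shi [3] gave the bound $O(n^{\beta+\beta'+1})$, where $\beta'$ counts the bottlenecks of the whole network. Their journal version gives $O(n^{2\beta+1})$. This is the best bound for splitting in general Jackson networks that I know of. It ranges from $n^3$ to $n^{2d+1}$.
- Among all methods, the best general bound I know is Blanchet's $O(n)$ [2], obtained by time reversal. For tandem networks, Sezer [12] gives explicit approximation formulas.

### 1.3 New results

Given a positive importance function $h$, let $\ell(y)=\lfloor\log_2(h(y)/h(x))\rfloor$. Each particle has a position and an integer mark $j$, and its weight is $2^{-j}$. A run starts with one particle at $x$ with mark $0$. Particles move independently according to $K$. After a particle with mark $j$ moves to $y$, apply the first rule that fits.

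1. If $y=0$, discard it. If $V(y)=n$, add its weight to the score and discard it.
2. If $\ell(y)>j$, replace it by $2^{\ell(y)-j}$ particles at $y$ with mark $\ell(y)$.
3. (Russian roulette.) If $\ell(y)<j$, keep it with probability $2^{\ell(y)-j}$ and reset its mark to $\ell(y)$. Otherwise discard it.

The output $Z$ is the final score. **Algorithm SA** uses rules 1 and 2 only. It is ordinary splitting, as in [3]. **Algorithm SR** uses all three rules.

**Theorem 1.** *With the importance function $h_n$ defined in (5.1), both algorithms are unbiased and satisfy $\operatorname{Var}Z\le Cn^2p_n(x)^2$. After a setup of $O(\log n)$ operations, one run takes $O(1)$ expected operations for SR and $O(n)$ for SA, including all evaluations of $h_n$. Hence*
$$\text{SR costs }O(n^2\varepsilon^{-2}),\qquad\text{SA costs }O(n^3\varepsilon^{-2}).$$

**Theorem 2.** *Consider any unbiased splitting scheme in the sense of Section 7, which allows adaptive rules and interacting particles. If its relative root mean square error is at most $\varepsilon$, then its expected number of simulated transitions is at least*
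$$\varepsilon^{-2}\log^2\frac1{p_n(x)}=(1+o(1))\,\varepsilon^{-2}n^2\log^2\rho_*.$$

So the complexity of splitting is $\Theta(n^2\varepsilon^{-2})$ for every stable open Jackson network. Outside the class of splitting schemes, the linear bound of [2] can also be improved.

**Theorem 3.** *There is an unbiased estimator of $p_n(0)$ with cost $O(\log n+\varepsilon^{-2})$.*

Theorem 3 is proved only for $x=0$. It counts drawing a uniform integer in $\{0,\dots,n\}$ as one operation; without that convention the cost is $O(\varepsilon^{-2}\log n)$. I make no claim about how the constants depend on $d$.

Section 9 shows that changing the levels is necessary. With the levels in the arXiv version of [3], a single run can cost $\Omega(n^d)$ even when $\beta=\beta'=1$. No result of [3] is used in the proofs.

**Method.** Overflows build up along reversed fluid paths of the time-reversed network [1], and time reversal has been used before to design splitting levels [6]. Our importance function keeps particles in a tube of diffusive width around these paths. The main technical step is Proposition 7, a local upper bound for the transient law of a Jackson network. It is uniform in the initial state, and it covers stations that are temporarily critical or that empty simultaneously.

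We use two standard facts.

**(F1)** The reversed kernel $\tilde K(y,w)=\pi(w)K(w,y)/\pi(y)$ is that of an open Jackson network with the same $\rho$ and with $\tilde a_{ij}=\rho_ja_{ji}/\rho_i$; see [9]. Tildes refer to this network. Let $a_*$ be the smallest positive number among the $a_{ij}$ and $\tilde a_{ij}$.

**(F2)** Driving two copies of a network by the same pairs $(i,j)$ preserves the order $y\le y'$, and for ordered copies it never increases $|y'|-|y|$. This follows directly from the transition rule.

## 2. Fluid paths

Sections 2 and 3 apply to any open stable network. Let $X(t)=Q_{N_t}$, where $N$ is an independent unit-rate Poisson process. Its generator is $L=K-\mathrm{Id}$.

Put $R=(\mathrm{Id}-P^T)\operatorname{diag}(\mu)$ and $b(r)=\lambda-Rr$, so that
$$b_j(r)=\lambda_j+\sum_{i=1}^d\mu_ir_iP_{ij}-\mu_jr_j .$$
The off-diagonal entries of $R$ are nonpositive. Since $P$ has spectral radius below one, every principal submatrix of $R$ has a nonnegative inverse with positive diagonal.

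For $B\subseteq[d]$, let $r^B$ be the unique vector with $r_i^B=1$ on $B$ and $b_i(r^B)=0$ off $B$. Write $b^B=b(r^B)$. Call $B$ *admissible* if $r_i^B<1$ for all $i\notin B$. Both $[d]$ and $\emptyset$ are admissible, and $r^\emptyset=\rho$.

**Lemma 4.**

(a) *If $A\subseteq B$ and $A$ is admissible, then $r^A\le r^B$, and $b_j^A\le b_j^B$ for $j\in A$.*

(b) *If $B\ne\emptyset$, then $\sum_jb_j^B<0$.*

(c) *If $B$ is admissible and $b_j^B<0$, then $B\setminus\{j\}$ is admissible.*

*Proof.* For $A\subseteq B$ let $\delta=r^B-r^A$, so that $R\delta=b^A-b^B$.

(a) We have $\delta\ge0$ on $B$ and $R\delta=0$ off $B$. Hence $\delta_{B^c}=-R_{B^cB^c}^{-1}R_{B^cB}\delta_B\ge0$. For $j\in A$ we have $\delta_j=0$, so $(R\delta)_j\le0$.

(b) Take $A=\emptyset$. Then $\delta\ge0$, and $\delta>0$ on $B$. Positivity propagates along routes, because $\mu_j\delta_j=\sum_i\mu_i\delta_iP_{ij}$ off $B$. Therefore $\sum_jb_j^B=-\sum_i\mu_iP_{i0}\delta_i<0$.

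(c) Take $A=B\setminus\{j\}$. Then $\delta_A=0$ and $\delta_{A^c}=-b_j^BR_{A^cA^c}^{-1}e_j$. So $\delta\ge0$ and $\delta_j>0$. ∎

The *fluid path* $q_z$ from $z\in\mathbb R_+^d$ is constructed as follows. Start at $z$ with $A=[d]$ and move with velocity $b^A$. Whenever some $j$ has $q_j=0$ and $b_j^A<0$, delete the smallest such $j$ from $A$, and repeat if necessary.

Let $\tau_j$ be the deletion time of $j$, and put $A(u)=\{j:\tau_j>u\}$. These sets are admissible, and $q_j(u)=0$ for $j\notin A(u)$. With $c_0=\min_{B\neq\emptyset}(-\sum_jb_j^B)>0$, we have
$$|z|-Ct\le|q_z(t)|\le(|z|-c_0t)^+.\tag{2.1}$$

We use the Harrison–Reiman reflection theorem ([8]; see [4, Theorem 7.2]). It states that for each càdlàg $\xi$ with $\xi(0)\ge0$ there is a unique pair $(q,\iota)$ such that $q=\xi+R\iota\ge0$, $\iota$ is nondecreasing, $\iota(0)=0$, and $\iota_j$ increases only when $q_j=0$. Moreover, $\xi\mapsto(q,\iota)$ is Lipschitz for the supremum norm on $[0,t]$, uniformly in $t$.

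The fluid path solves this problem for $\xi(u)=z+b^{[d]}u$, with
$$\iota(u)=\int_0^u(\mathbf 1-r^{A(v)})\,dv.$$
In particular,
$$|q_z(t)-q_\zeta(t)|\le C|z-\zeta|.\tag{2.2}$$

Let $X$ start at $z$, and let $I_j(u)=\int_0^u1\{X_j(v)=0\}\,dv$. The pair $(X,I)$ solves the same problem with a martingale added to $\xi$. Each coordinate of that martingale has quadratic variation at most $N_u$. Define
$$\Xi_t=(1+t)^{-1/2}\sup_{u\le t}\big(|X(u)-q_z(u)|+|I(u)-\iota(u)|\big).$$
The Lipschitz property and the Burkholder–Davis–Gundy inequality give
$$\sup_{z,t}\mathbb E_z\,\Xi_t^{\,k}<\infty\qquad\text{for every }k\ge1.\tag{2.3}$$

**Lemma 5.** *For every sufficiently small $\eta>0$ there are $c,C>0$ such that, for all $z$ and $k$,*
$$\mathbb E_z[e^{\eta|Q_k|};T_0>k]\le Ce^{\eta|z|-ck}.$$
*In particular, $\mathbb E_zT_0\le C(1+|z|)$.*

*Proof.* By (2.1), (2.3) and $\mathbb E|N_k-k|\le\sqrt k$,
$$\mathbb E_z|Q_k|\le(|z|-c_0k)^++C'\sqrt k\qquad(k\ge1).$$
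Fix $k$ so large that $k':=C'\sqrt k+1\le\min(c_0k,k/d)$.

If $|z|\ge k'$, then $\mathbb E_z|Q_k|\le|z|-1$. Since $\big||Q_k|-|z|\big|\le k$, for $\eta\le1/k$ this gives
$$\mathbb E_ze^{\eta(|Q_k|-|z|)}\le1-\eta+\eta^2k^2.$$
If $|z|<k'$, all customers can be routed out within $k$ steps, so
$$\mathbb E_z[e^{\eta(|Q_k|-|z|)};T_0>k]\le e^{\eta k}(1-a_*^k).$$
Both bounds are below one for small $\eta$. Iterate over blocks of $k$ steps. ∎

## 3. A local bound for the transient law

Fix an admissible $B$. Write $\bar y=y_{B^c}$, and set
$$m(y)=\prod_i(r_i^B)^{y_i},\qquad\Omega_B=\{y\in\mathbb Z_+^d:\ y_j\ge1\text{ whenever }b_j^B<0\}.$$
Let $\mathsf p_u^B(w,y)$ be the transition function of $X$ killed outside $\Omega_B$.

**Lemma 6.**

(i) *For each $\theta\in(0,1)$ there are $\theta'<1$ and $C$ such that, for all $u$ and $y$,*
$$\sum_w\theta^{|\bar w|}\mathsf p^B_u(w,y)\le C\theta'^{\,|\bar y|}.$$

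(ii) *There are $c,C>0$ such that, whenever $|\bar w|,|\bar y|\le cu$,*
$$\mathsf p_u^B(w,y)\le C(1+u)^{-|B|/2}m(y).$$

*Proof.* (i) Let $\bar X$ be the network on $B^c$ obtained by treating the stations of $B$ as always nonempty, and let $\bar L$ be its generator. It is an open Jackson network with intensities $r_i^B\in(0,1)$ and invariant measure $m$.

We may assume $\theta\ge r_i^B$ for all $i\notin B$. Let $\nu_u$ solve the forward equation of $\bar X$ with $\nu_0(\bar w)=\theta^{|\bar w|}$. The density $\nu_0/m$ is nondecreasing. Densities relative to $m$ evolve by the semigroup of the reversal of $\bar X$, which preserves monotonicity by (F1) and (F2). Thus $F_u(y)=\nu_u(\bar y)$ satisfies
$$F_u(y+e_i)\ge r_i^BF_u(y)\qquad(i\in[d]).$$

The forward operator of $X$ is
$$L^*F(y)=\sum_{i,j=0}^da_{ij}\big[F(y+e_i-e_j)1_{y_j>0}-F(y)1_{y_i>0}\big].$$
The forward operator of $\bar X$ is obtained by replacing the indicators for stations in $B$ by $1$. Hence
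$$\begin{aligned}\bar L^*\nu_u(\bar y)-L^*F_u(y)&=\sum_{j\in B}1_{y_j=0}\Big[\sum_{i=0}^da_{ij}F_u(y+e_i)-\mu_jF_u(y)\Big]\\&\ge F_u(y)\sum_{j\in B}1_{y_j=0}\,b_j^B .\end{aligned}\tag{3.1}$$
The last expression is nonnegative on $\Omega_B$. So $\partial_uF_u\ge L^*F_u\ge L^*(F_u1_{\Omega_B})$ on $\Omega_B$, and Duhamel's formula gives
$$\sum_wF_0(w)\mathsf p_u^B(w,y)\le F_u(y).$$

By (F2), the population of $\bar X$ started at $\bar w$ is stochastically at most $|\bar w|$ plus a stationary population. Therefore $\sup_u\sum_{\bar y}\nu_u(\bar y)e^{\eta|\bar y|}<\infty$ for small $\eta>0$. This proves (i).

(ii) We use Nash's method [10]. Applying (3.1) with $m$ in place of $\nu_u$ gives $L^*m\le0$ on $\Omega_B$. Take norms and inner products with respect to $m$, and put
$$\mathcal E(g)=\tfrac12\sum_{y,y'}m(y)K(y,y')(g(y')-g(y))^2.$$
The operator $L$ is bounded on $\ell^2(m)$. For $g\in\ell^2(m)$ vanishing off $\Omega_B$,
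$$-\langle g,Lg\rangle=\mathcal E(g)-\tfrac12\sum_yg(y)^2L^*m(y)\ge\mathcal E(g).\tag{3.2}$$

From any $y$, the chain can reach $y+e_i$ in at most $d$ steps by admitting one customer and routing it to $i$. Cauchy–Schwarz along these paths gives
$$\sum_{i,y}m(y)(g(y+e_i)-g(y))^2\le C\mathcal E(g).$$

Let $k=|B|$, and let $l\ge1$ be an integer. Partition $\mathbb Z_+^d$ into cells, each the product of a cube of side $l$ in $\mathbb Z_+^B$ with $\mathbb Z_+^{B^c}$. Each cell has $m$-mass at least $l^k$. On a cell, normalized $m$ is a product of uniform laws on $l$ points and fixed geometric laws, so its Poincaré constant is at most $Cl^2$. Summing the Poincaré inequalities over the cells gives
$$\|g\|_2^2\le Cl^2\mathcal E(g)+l^{-k}\|g\|_1^2.\tag{3.3}$$

Let $g_v$ be either $\mathsf p_v^B(w,\cdot)/m(\cdot)$ or $\mathsf p_v^B(\cdot,w)/m(w)$. In both cases $\|g_v\|_1\le1$; in the second case this follows from $L^*m\le0$ on $\Omega_B$. Put $\varphi(v)=\|g_v\|_2^2$. In both cases $\varphi'=2\langle g_v,Lg_v\rangle$. By (3.2) and (3.3), $\varphi$ is nonincreasing and
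$$\varphi(v+v')\le l^{-k}+e^{-c'v'/l^2}\varphi(v).\tag{3.4}$$

We have $\varphi(0)\le e^{C|\bar w|}$. So (3.4) with $l=1$ gives $\varphi(u/4)\le2$ when $|\bar w|\le cu$ and $c$ is small. Also by (3.4), $\varphi(v)\le2l^{-k}$ implies $\varphi(v+Cl^2)\le2(2l)^{-k}$. Iterating over $l=1,2,4,\dots$ gives
$$\varphi(u/2)\le C(1+u)^{-k/2}.$$
Finally, apply Cauchy–Schwarz to
$$\frac{\mathsf p_u^B(w,y)}{m(y)}=\Big\langle\frac{\mathsf p^B_{u/2}(w,\cdot)}{m(\cdot)},\frac{\mathsf p^B_{u/2}(\cdot,y)}{m(y)}\Big\rangle.\qquad∎$$

For $s\ge1$ define
$$M_s(y)=\prod_{i=1}^d\Big(\frac1s+\frac1{(1+y_i)^2}\Big).$$

**Proposition 7.** *Let $t\ge0$ and $s=\sqrt{1+t}$. For all $z,y\in\mathbb Z_+^d$ and $H\ge1$,*
$$\mathbb P_z(X(t)=y,\ \Xi_t\le H)\le CH^dM_s(y).\tag{3.5}$$
*Consequently, for each $\alpha\ge0$, uniformly in $z$ and $t$,*
$$\sum_y\frac{\mathbb P_z(X(t)=y)^2}{M_s(y)}\Big(1+\frac{|y-q_z(t)|}s\Big)^\alpha\le C_\alpha.\tag{3.6}$$

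*Proof.* Since $M_s\ge s^{-d}$, in proving (3.5) we may assume $H\le\epsilon_0s$ for a small constant $\epsilon_0$. Then $t\ge1$ and $Hs\le2\epsilon_0t$. Write $q=q_z$. Let $E_u$ be the event that $|X-q|+|I-\iota|\le Hs$ throughout $[0,u]$. Thus $E_t=\{\Xi_t\le H\}$.

*Step 1: smoothing in one fluid phase.* Put $t_*=t/(2d+2)$. There are at most $d$ deletion times, so $A(\cdot)$ equals a constant set $B_0$ on some interval $[t_1,t_1+2t_*)\subseteq[0,t]$. Let $t_0=t_1+t_*$.

On $[t_1,t_0]$ we have $q_j=0$ for $j\notin B_0$. We also have $q_j\ge ct$ there whenever $b_j^{B_0}<0$, because such a coordinate keeps decreasing for a further time $t_*$.

If $\epsilon_0$ is small, then on $E_{t_0}$ the process stays in $\Omega_{B_0}$ during $[t_1,t_0]$, and $|X_{B_0^c}|\le2\epsilon_0t$ there. The Markov property at $t_1$ and Lemma 6(ii) give, for some $\theta<1$,
$$\mathbb P_z(X(t_0)=y,\ E_{t_0})\le Cs^{-|B_0|}\theta^{|y_{B_0^c}|}.\tag{3.7}$$

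*Step 2: later changes of phase occur in a short deterministic set of times.* On $E_{t_0}$, attach to $X$ a label $\mathcal B(u)$ for $u\ge t_0$, starting from $B_0$. Update it by the fluid rule: whenever some $j$ has $X_j(u)=0$ and $b_j^{\mathcal B}<0$, delete the smallest such $j$, and repeat if necessary. All labels are admissible by Lemma 4(c), and $X(u)\in\Omega_{\mathcal B(u)}$.

Let $j_1,j_2,\dots$ be the deleted indices and $\sigma_1\le\sigma_2\le\cdots$ their deletion times. Put $\sigma_0=t_0$. We work on $E_t$ and consider only deletions up to time $t$.

We first show by induction that there are constants $0=C_0\le C_1\le\cdots$ with
$$\tau_{j_k}\le\sigma_k+C_kHs.\tag{3.8}$$
Let $B$ be the label just before the $k$th deletion. Put $j=j_k$ and $u=\sigma_k+C_{k-1}Hs$. The induction hypothesis gives $A(u)\subseteq B$. If $\tau_j\le u$, there is nothing to prove. Otherwise Lemma 4(a) gives $q_j'\le b_j^B\le-c$ almost everywhere on $[u,\tau_j)$. Since $X_j(\sigma_k)=0$, we have $q_j(\sigma_k)\le Hs$, and so $q_j(u)\le CHs$. Thus $\tau_j\le u+CHs$, which proves (3.8).

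Next, $X_j>0$ on $[\sigma_{k-1},\sigma_k)$, so $I_j$ is constant there. Hence $\iota_j$ increases by at most $2Hs$ on this interval. But $\iota_j'=1-r_j^{A(\cdot)}\ge c$ after time $\tau_j$. Therefore
$$\sigma_k\le\max(\sigma_{k-1},\tau_{j_k})+CHs.$$
Together with (3.8), this gives $|\sigma_k-\max(\sigma_{k-1},\tau_{j_k})|\le CHs$. By induction, each $\sigma_k$ lies within $CHs$ of $\{t_0,\tau_1,\dots,\tau_d\}$. So on $E_t$, all deletions up to time $t$ occur in a deterministic set $\mathcal W$ of Lebesgue measure at most $CHs$.

*Step 3: propagating the bound.* Let $\Phi_B(u,y)$ be the probability that $E_{t_0}$ occurs, $X(u)=y$, $\mathcal B(u)=B$, and all deletions up to time $u$ occur in $\mathcal W$. We show by downward induction on admissible $B\subseteq B_0$ that, for some $\theta_B<1$,
$$\Phi_B(u,y)\le CH^{|B_0\setminus B|}s^{-|B|}\theta_B^{|y_{B^c}|}\qquad(t_0\le u\le t).\tag{3.9}$$
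For $B=B_0$, this follows from (3.7) and Lemma 6(i).

For smaller $B$, decompose according to the jump at which the label becomes $B$. That jump goes from a state $w'$ with some label $B'\supsetneq B$ to a state $w$ that vanishes on $B'\setminus B$. Thus
$$\Phi_B(u,y)\le\int_{\mathcal W\cap[t_0,u]}\sum_{B'\supsetneq B}\ \sum_{w:\,w_{B'\setminus B}=0}\ \sum_{w'}\Phi_{B'}(v,w')K(w',w)\,\mathsf p_{u-v}^B(w,y)\,dv.$$
For each $w$, boundedly many $w'$ contribute, and they satisfy $|w'_{(B')^c}|\ge|w_{B^c}|-2$. By the induction hypothesis, for some $\theta<1$,
$$\sum_{w'}\Phi_{B'}(v,w')K(w',w)\le CH^{|B_0\setminus B|-1}s^{-|B|-1}\theta^{|w_{B^c}|}.$$
Now sum over $w$ using Lemma 6(i). The time integral contributes a factor $CHs$, and (3.9) follows.

Since $s^{-|B|}\theta_B^{|y_{B^c}|}\le CM_s(y)$, summing (3.9) over $B$ at $u=t$ proves (3.5).

*Step 4: proof of (3.6).* For integers $H\ge1$ put $\psi_H(y)=\mathbb P_z(X(t)=y,\ H-1\le\Xi_t<H)$. By (3.5),
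$$\sum_y\frac{\psi_H(y)^2}{M_s(y)}\Big(1+\frac{|y-q_z(t)|}s\Big)^\alpha\le C_\alpha H^{d+\alpha}\,\mathbb P_z(\Xi_t\ge H-1).$$
By (2.3), the square roots of the right-hand sides are summable in $H$, uniformly in $z$ and $t$. Minkowski's inequality gives (3.6). ∎

## 4. Time reversal

The facts in this section are essentially in [2]. We include short proofs.

Let $\Sigma_n=\{z\in\mathbb Z_+^d:V(z)=n\}$ and $\pi_n=\pi(\cdot\mid\Sigma_n)$. Put $\theta_i=\rho_i/\rho_*$ for $i\in\mathcal V\setminus S$, and $\theta_i=\rho_i$ for $i\notin\mathcal V$. For $z\in\Sigma_n$,
$$\pi(z)=\pi(0)\rho_*^n\prod_{i\notin S}\theta_i^{z_i}.\tag{4.1}$$
At most $(n+1)^{\beta-1}$ points of $\Sigma_n$ share a given $z_{S^c}$, and $\binom{n+\beta-1}{\beta-1}$ points have $z_{S^c}=0$. Also $|z|\le n+|z_{S^c}|$ on $\Sigma_n$. Hence, for some $\vartheta\in(0,1)$ and all small $\eta>0$,
$$\pi(\Sigma_n)\asymp n^{\beta-1}\rho_*^n,\qquad\pi_n(z)\le Cn^{1-\beta}\vartheta^{|z_{S^c}|},\qquad\sum_z\pi_n(z)e^{\eta|z|}\le Ce^{\eta n}.\tag{4.2}$$

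Reversing each path from $y$ to $\Sigma_n$ gives, for $V(y)<n$,
$$\pi(y)p_n(y)=\pi(\Sigma_n)g_n(y),\qquad g_n(y):=\sum_{k\ge1}\tilde{\mathbb P}_{\pi_n}(Q_k=y,\ T_0\wedge T_n\ge k).\tag{4.3}$$
In particular, $g_n(0)=\tilde{\mathbb P}_{\pi_n}(T_0<T_n)$.

An excursion from $0$ visits $y$ on average $\pi(y)/\pi(0)$ times, and it visits $x$ with positive probability. The strong Markov property therefore gives
$$\mathbb E_x\sum_{0\le k<T_0}1\{Q_k=y\}\le C\pi(y).\tag{4.4}$$

**Lemma 8.** *We have $p_n(y)\ge p_n(0)$ whenever $V(y)<n$. For fixed $x$, $p_n(x)\asymp\pi(\Sigma_n)$.*

*Proof.* The first claim follows from (F2). Summing (4.4) over $\Sigma_n$ gives $p_n(x)\le C\pi(\Sigma_n)$. By (4.3), it remains to prove $g_n(0)\ge c$.

In the reversed network, choose $j\in\mathcal V$ with a route to the exit that visits no further station of $\mathcal V$. Consider the states $z=z'+e_j$, where $z'$ is supported on $S$ and $|z'|=n-1$. By (4.1) and (4.2), they have $\pi_n$-mass at least $c$.

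Fix an integer $l<n$. From such a state, with probability at least $a_*^{dl}$, the first steps remove one customer along the chosen route and then remove $l-1$ further customers. The population is then $n-l$, and $V$ has not returned to $n$. From any state $w$ with $|w|=n-l$, Lemma 5 gives
$$\tilde{\mathbb P}_w(T_n<T_0)\le\sum_k\tilde{\mathbb P}_w(|Q_k|\ge n,\ T_0>k)\le Ce^{-\eta l}.$$
This is at most $1/2$ for a large fixed $l$. ∎

## 5. The importance function

Let $\tilde q$ and $\tilde c_0$ be the fluid paths and the constant in (2.1) for the reversed network. Put $\kappa=2/\tilde c_0$ and $D=3d+4$. Let $\omega_n$ be the uniform probability measure on the simplex
$$\Delta_n=\{\zeta\in\mathbb R_+^d:\ \zeta_{S^c}=0,\ |\zeta|=n\},$$
which is a single point when $\beta=1$. Define
$$s_n(y)=\Big\lceil\sqrt{1+\big|n-|y|\big|}\,\Big\rceil,\qquad\Gamma(y,q)=M_{s_n(y)}(y)\Big(1+\frac{|y-q|}{s_n(y)}\Big)^{-D},$$
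and
$$f_n(y)=\int_{\Delta_n}\int_0^{\kappa n}\Gamma(y,\tilde q_\zeta(t))\,dt\,\omega_n(d\zeta),\qquad h_n(y)=f_n(y)\prod_i\rho_i^{-y_i}.\tag{5.1}$$

**Lemma 9.**

(a) *$f_n(y')\le Cf_n(y)$ whenever $|y-y'|\le2$.*

(b) *$\sum_yf_n(y)\le Cn$ and $\sum_y(1+|y|)f_n(y)\le Cn^2$.*

(c) *$f_n(y)\ge cn(1+|y|)^{-2d-D}$. In particular, $h_n(x)\asymp n$.*

(d) *$\sum_{y:V(y)<n}g_n(y)^2/f_n(y)\le Cn$.*

(e) *Given $n$, $y$ and $s_n(y)$, one can compute $f_n(y)$ exactly in $O(1)$ operations.*

*Proof.* We first compare scales. Put
$$\delta=1+\frac{|y-q|}{s_n(q)},\qquad\delta'=1+\frac{|y-q|}{s_n(y)}.$$
The inequality $|\sqrt u-\sqrt v|\le|u-v|/\max(\sqrt u,\sqrt v)$ gives $|s_n(y)-s_n(q)|\le2\min(\delta,\delta')$. Both scales are at least one, so their ratio in either order is at most $3\min(\delta,\delta')$. It follows that $\delta'\le3\delta^2$, $\delta\le3\delta'^2$, and
$$(3\delta)^{-d}\le M_{s_n(y)}(y)/M_{s_n(q)}(y)\le(3\delta')^d.$$
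Therefore, with $\alpha=d+2D$,
$$c\,M_{s_n(q)}(y)\,\delta^{-\alpha}\le\Gamma(y,q)\le C\,M_{s_n(q)}(y)\,\delta^{-d-2}.\tag{5.2}$$

(a) Moving $y$ by at most $2$ changes $s_n(y)$, and each factor of $\Gamma(y,q)$, by a bounded ratio.

(b) For integer $s$, a lattice cube of side $s$ has $M_s$-mass at most $3^d$. Summing (5.2) over cubes of side $s_n(q)$ gives $\sum_y\delta\,\Gamma(y,q)\le C$. If $|q|\le n$, then also $1+|y|\le Cn\delta$. Integrating in $\zeta$ and $t$ proves both bounds.

(c) We have $\tilde q_\zeta(t)=0$ for $t\ge\kappa n/2$, and $\Gamma(y,0)\ge(1+|y|)^{-2d-D}$. The upper bound on $h_n(x)$ follows from (b).

(d) The term $y=0$ is bounded, by (c) and $g_n(0)\le1$. For $y\ne0$,
$$g_n(y)\le\int_0^\infty\tilde{\mathbb P}_{\pi_n}(X(t)=y,\ T_0>N_t)\,dt.$$
By Lemma 5 and (4.2), the integrand is at most $Ce^{\eta n-\eta|y|-ct}$. For a large constant $\kappa'\ge\kappa$, the integral over $t>\kappa'n$ is thus at most $Ce^{-\eta|y|}$. By (c), this part contributes $O(1)$ to the sum in (d). It remains to treat
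$$g^*(y)=\int_0^{\kappa'n}\tilde{\mathbb P}_{\pi_n}(X(t)=y)\,dt.$$

For $z\in\Sigma_n$, choose $\zeta_0\in\Delta_n$ with $|z-\zeta_0|\le2|z_{S^c}|$. The set $(1-1/n)\zeta_0+\Delta_1$ lies within distance $2$ of $\zeta_0$ and has $\omega_n$-measure $n^{1-\beta}$. So (4.2) gives
$$\pi_n(z)\le C\int\vartheta^{|z-\zeta|/2}\,\omega_n(d\zeta).$$

Let $\Pi$ be the measure $\vartheta^{|z-\zeta|/2}\,dz\,\omega_n(d\zeta)\,dt$ on $\Sigma_n\times\Delta_n\times[0,\kappa'n]$, where $dz$ is counting measure. Then
$$g^*(y)\le C\int\tilde{\mathbb P}_z(X(t)=y)\,d\Pi,\qquad\int\Gamma(y,\tilde q_\zeta(t))\,d\Pi\le Cf_n(y).$$
The second inequality holds because $\sum_z\vartheta^{|z-\zeta|/2}\le C$ and $\tilde q_\zeta$ vanishes after time $\kappa n/2$. By Cauchy–Schwarz,
$$\sum_y\frac{g^*(y)^2}{f_n(y)}\le C\int\sum_y\frac{\tilde{\mathbb P}_z(X(t)=y)^2}{\Gamma(y,\tilde q_\zeta(t))}\,d\Pi.\tag{5.3}$$

For $t\le\kappa'n$, (2.1) gives $s_n(\tilde q_\zeta(t))\asymp\sqrt{1+t}=:s$. Hence (5.2) and (2.2) give
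$$\frac1{\Gamma(y,\tilde q_\zeta(t))}\le\frac{C(1+|z-\zeta|)^\alpha}{M_s(y)}\Big(1+\frac{|y-\tilde q_z(t)|}s\Big)^\alpha.$$
Apply (3.6) to the reversed network. The right side of (5.3) is then at most
$$C\int(1+|z-\zeta|)^\alpha\,d\Pi\le Cn.$$

(e) It suffices to integrate $\phi^{-D}$ over the $\beta$-dimensional polytope $\Delta_n\times[0,\kappa n]$, where
$$\phi(\zeta,t)=s_n(y)+|y-\tilde q_\zeta(t)|.$$
The fluid path has at most $d$ deletions, and its velocities come from a fixed finite set. So $\phi$ is computed by a bounded number of linear operations and sign tests of affine functions of $(\zeta,t)$. Fixing the outcomes of the tests divides the domain into boundedly many polytopes. Each has boundedly many facets, and $\phi$ is affine and positive on it. Their vertices and triangulations can be found in boundedly many operations.

On a simplex $\mathcal T$ with vertex values $\phi_0,\dots,\phi_\beta$,
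$$\int_{\mathcal T}\phi^{-D}=\operatorname{vol}(\mathcal T)\binom{D-1}\beta^{-1}\sum_{\substack{k_0+\dots+k_\beta=D\\k_i\ge1}}\ \prod_i\phi_i^{-k_i}.$$
To obtain this formula, take the Feynman parameter identity on the standard simplex,
$$\prod_i\phi_i^{-k_i}=(D-1)!\int\prod_i\frac{u_i^{k_i-1}}{(k_i-1)!}\Big(\sum_iu_i\phi_i\Big)^{-D}du,$$
sum it over $(k_i)$, and use the multinomial theorem. The formula has boundedly many terms, which proves (e). ∎

## 6. Proof of Theorem 1

Call one simulated transition of one particle a *move*.

**Cost of a move.** By Lemma 9(a), $\ell$ changes by a bounded amount in a move. So each move creates boundedly many particles and changes weights by bounded factors. Let each particle store $s_n(y)$, $\prod_i\rho_i^{-y_i}$ and $2^{\ell(y)}$. These can be updated in $O(1)$ operations, using Lemma 9(e). The initial value $s_n(x)$ is found once, by bisection, in $O(\log n)$ operations.

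**First moments.** In sums over moves, $y$ and $W$ denote the position and weight of the particle before the move. Rules 2 and 3 preserve expected weight. Induction on generations and (4.4) therefore give, for every $\phi\ge0$,
$$\mathbb E\sum_{\rm moves}W\phi(y)=\mathbb E_x\sum_{k<T_0\wedge T_n}\phi(Q_k)\le C\sum_{V(y)<n}\pi(y)\phi(y).\tag{6.1}$$
We also use the identity $\pi(y)h_n(y)=\pi(0)f_n(y)$.

**Work of SR.** Every particle has mark $\ell(y)$, so $1\le Wh_n(y)/h_n(x)$. By (6.1) and Lemma 9(b,c), the expected number of moves is at most
$$\frac C{h_n(x)}\sum_yf_n(y)\le C.$$

**Work of SA.** The inequality $1\le Wh_n(y)/h_n(x)$ holds at the first move of each newly created particle, including the initial one. A particle created at $y$ makes on average at most $\mathbb E_yT_0\le C(1+|y|)$ moves before it is split or discarded. By (6.1) and Lemma 9(b,c), the expected number of moves is at most
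$$\frac C{h_n(x)}\sum_y(1+|y|)f_n(y)\le Cn.$$
In particular, both algorithms terminate almost surely.

**Mean and variance.** Let $\bar p_n$ equal $0$ at the origin, $1$ on $\Sigma_n$, and $p_n$ elsewhere. Then $K\bar p_n(y)=p_n(y)$ for $V(y)<n$. In particular, $\bar p_n(y')\le p_n(y)/a_*$ whenever $K(y,y')>0$.

In each generation, move every live particle once. Let $Y_k$ be the score plus the sum of $Wp_n(y)$ over the live particles after $k$ generations. This is a martingale with $Y_0=p_n(x)$, and it eventually equals $Z$.

Given the past, the live particles contribute independently to $Y_{k+1}$. The contribution of a particle $(y,W)$ lies between $0$ and $CWp_n(y)$. In both algorithms the mark is at least $\ell(y)$, so $W\le2h_n(x)/h_n(y)$. Using (6.1), (4.3), Lemma 9(c,d) and Lemma 8, we obtain
$$\begin{aligned}\sum_k\mathbb E(Y_{k+1}-Y_k)^2&\le C\,\mathbb E\sum_{\rm moves}W^2p_n(y)^2\\&\le Ch_n(x)\sum_{V(y)<n}\frac{\pi(y)p_n(y)^2}{h_n(y)}\\&\le Cn\,\pi(\Sigma_n)^2\sum_{V(y)<n}\frac{g_n(y)^2}{f_n(y)}\\&\le Cn^2p_n(x)^2.\end{aligned}$$
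Thus $Y_k\to Z$ in $L^2$. It follows that $\mathbb EZ=p_n(x)$ and $\operatorname{Var}Z\le Cn^2p_n(x)^2$. Averaging $\lceil Cn^2\varepsilon^{-2}\rceil$ runs gives the stated costs. ∎

## 7. Proof of Theorem 2

A *splitting scheme* starts with one particle of weight $1$ at $x$ and with score $0$. At each stage it performs one of two actions, chosen using the whole past and any auxiliary randomness.

- **Move.** It moves one particle according to $K$, using fresh randomness, and applies rule 1.
- **Resample.** It replaces the population by a random finite population with nonnegative weights. At every state, the conditional expectation of the new total weight must equal the old total weight.

The scheme must end with no particles after almost surely finitely many stages, and it outputs its score $Z$. This definition includes SA, SR and averages of independent runs. Let $\mathcal N$ be the number of moves; resampling is free.

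Put $p=p_n(x)$. Assume $\mathbb EZ=p$, $\operatorname{Var}Z<\infty$ and $\mathbb E\mathcal N<\infty$. We prove that
$$\mathbb E\mathcal N\cdot\operatorname{Var}Z\ge p^2\log^2(1/p).\tag{7.1}$$
Theorem 2 then follows from Lemma 8 and (4.2).

The first step is analogous to the variance bound of Webber, Aristoff and Simpson [13] for weighted ensembles. Define $Y_k$ as in Section 6, now after $k$ stages. It is a nonnegative martingale whose limit $Z$ has mean $Y_0$. Hence $Y_k=\mathbb E[Z\mid\mathcal F_k]$, where $\mathcal F_k$ is the history, and $\operatorname{Var}Z=\sum_k\mathbb E(Y_{k+1}-Y_k)^2$.

Let $v(y)$ be the standard deviation of $\bar p_n(Q_1)$ under $\mathbb P_y$. Keeping only the increments due to moves gives $\operatorname{Var}Z\ge\mathbb E\sum_{\rm moves}W^2v(y)^2$. By Cauchy–Schwarz,
$$\mathbb E\mathcal N\cdot\operatorname{Var}Z\ge\Big(\mathbb E\sum_{\rm moves}Wv(y)\Big)^2.\tag{7.2}$$

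We bound the right side by an entropy argument. Let $\psi(u)=u\log(1/u)$, with $\psi(0)=0$. Suppose $U\ge0$ has mean $u>0$ and standard deviation $v$. Jensen's inequality under the law with density $U/u$ gives
$$\psi(u)-\mathbb E\psi(U)=u\,\mathbb E\Big[\frac Uu\log\frac Uu\Big]\le u\log\Big(1+\frac{v^2}{u^2}\Big)\le v.\tag{7.3}$$
The last step uses $1+a^2\le e^a$ for $a\ge0$.

Let $\Psi_k$ be the sum of $W\psi(p_n(y))$ over the live particles after $k$ stages. Resampling preserves its conditional mean. Since $\psi(0)=\psi(1)=0$, (7.3) shows that a move lowers its conditional mean by at most $Wv(y)$. Therefore
$$\psi(p)-\mathbb E\Psi_k\le\mathbb E\sum_{\rm moves}Wv(y).$$

By Lemma 8, $\psi(p_n(y))\le p_n(y)\log(1/p_n(0))$. If $Z_k$ is the score after $k$ stages, it follows that
$$0\le\mathbb E\Psi_k\le(p-\mathbb EZ_k)\log(1/p_n(0)).$$
The right side tends to zero by monotone convergence. So $\mathbb E\sum_{\rm moves}Wv(y)\ge\psi(p)$, and (7.2) gives (7.1). ∎

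## 8. Proof of Theorem 3

As in [2], we start from (4.3). The saving comes from not following the reversed path to the origin. If that path returns to level $n$ before emptying, it does so quickly. We therefore truncate it at a random time and remove the bias in the manner of Rhee and Glynn [11].

Fix $i_*\in S$ and put
$$\Lambda_n=\rho_*^n(n+1)^{\beta-1}\prod_{i\notin S}(1-\theta_i)^{-1}.$$
Repeated squaring computes $\Lambda_n$ in $O(\log n)$ operations. By (4.2) and Lemma 8, $\Lambda_n\asymp p_n(0)$. One run is as follows.

1. Independently, draw $z_i$ with $\mathbb P(z_i=k)=(1-\theta_i)\theta_i^k$, $k\ge0$, for each $i\notin S$, and draw $z_i$ uniformly from $\{0,\dots,n\}$ for each $i\in S\setminus\{i_*\}$.
2. Determine $z_{i_*}$ by $V(z)=n$. If $z_{i_*}<0$, output $Z=0$ and stop.
3. Draw an independent integer $J\ge1$ with $\mathbb P(J\ge k)=k^{-2}$. Run the reversed chain from $z$ for $J$ steps and output
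$$Z=\Lambda_n\big(1-T_n^2\,1\{T_n\le J,\ T_n<T_0\}\big).$$

Since $\mathbb EJ<2$, a run takes $O(1)$ expected operations.

By (4.1), each $z\in\Sigma_n$ is drawn with probability $\pi(z)/(\pi(0)\Lambda_n)$. These probabilities are proportional to $\pi_n$ and sum to at most one, so each is at most $\pi_n(z)$. Averaging over $J$ gives $\mathbb E[Z\mid z]=\Lambda_n\tilde{\mathbb P}_z(T_0<T_n)$. By (4.3), $\mathbb EZ=p_n(0)$.

Lemma 5 and (4.2) give
$$\tilde{\mathbb P}_{\pi_n}(T_n=k<T_0)\le\tilde{\mathbb P}_{\pi_n}(|Q_k|\ge n,\ T_0>k)\le Ce^{-ck}.$$
Hence
$$\mathbb EZ^2\le\Lambda_n^2\Big(1+C\sum_{k\ge1}k^4\cdot k^{-2}e^{-ck}\Big)\le Cp_n(0)^2.$$
So $O(\varepsilon^{-2})$ runs suffice. ∎

This does not conflict with the $\Omega(n)$ lower bound in [2], which concerns sampling an entire overflow path.

## 9. Why the levels had to change

The arXiv version of [3] splits by a factor $r$ at levels of the form
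$$\{U\ge k\log r+O(1)\},\qquad U(y)=\sum_iy_i\log(1/\rho_i).$$

**Proposition 10.** *Take $d$ parallel queues ($P=0$), with $\mathcal V=[d]$ and $x=0$. With these levels, one run creates $\Omega(n^d)$ particles in expectation, whatever the value of $\beta$.*

*Proof.* The chain is reversible, and $\pi(y)/\pi(0)=e^{-U(y)}$. By path reversal, the probability of reaching $\{U\ge b\}$ from $0$ before $T_0$ is
$$\sum_{U(y)\ge b}e^{-U(y)}\,\mathbb P_y\big(\text{hit }0\text{ before returning to }\{U\ge b\}\big).$$
For large $b$, at least $cb^{d-1}$ points satisfy $U(y-e_1)<b\le U(y)$ and $\min_iy_i\ge cb$. From such a point, the first step goes to $y'=y-e_1$ with probability $\mu_1$.

The queues are independent in continuous time. So with probability at least $\prod_i(1-\rho_i)$, each queue $i$ then empties before exceeding $y_i'$. Once empty, a queue is dominated by a stationary copy. The chance that some queue exceeds $y_i'$ within $b^2$ steps of emptying is therefore $O(b^2e^{-cb})$. By Lemma 5, $\mathbb P_{y'}(T_0>b^2)=o(1)$. Thus each of these points has escape probability at least $c$, and the displayed sum is at least $cb^{d-1}e^{-b}$.

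Consequently, level $k$ creates on average at least $cr^k\cdot k^{d-1}r^{-k}=ck^{d-1}$ particles. This holds for all large $k\le c'n$, where $c'$ is small enough that these levels precede overflow. Summing over $k$ proves the claim. ∎

For distinct $\rho_i$ we have $\beta=\beta'=1$. The per-level particle count $O(k^{\beta-1})$ used to prove Proposition 5 of the arXiv version of [3] then fails for $d\ge2$. For $d\ge4$, the expected cost of one run already exceeds the total $O(n^3)$ stated there. So Theorem 1 could not have been obtained by a sharper analysis of those levels.

## References

[1] V. Anantharam, P. Heidelberger, P. Tsoucas. *Analysis of rare events in continuous time Markov chains via time reversal and fluid approximation.* IBM Research Report, 1990.

[2] J. Blanchet. Optimal sampling of overflow paths in Jackson networks. *Math. Oper. Res.* 38 (2013), 698–719.

[3] J. Blanchet, K. Leder, Y. Shi. Analysis of a splitting estimator for rare event probabilities in Jackson networks. arXiv:1007.5030 (2010); journal version, *Stochastic Systems* 1 (2011), 306–339.

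[4] H. Chen, D. D. Yao. *Fundamentals of Queueing Networks.* Springer, 2001.

[5] T. Dean, P. Dupuis. Splitting for rare event simulation: a large deviation approach to design and analysis. *Stochastic Process. Appl.* 119 (2009), 562–587.

[6] M. J. J. Garvels, J.-K. C. W. van Ommeren, D. P. Kroese. On the importance function in splitting simulation. *European Trans. Telecommunications* 13 (2002).

[7] P. Glasserman, P. Heidelberger, P. Shahabuddin, T. Zajic. Multilevel splitting for estimating rare event probabilities. *Oper. Res.* 47 (1999), 585–600. (Background on splitting.)

[8] J. M. Harrison, M. I. Reiman. Reflected Brownian motion on an orthant. *Ann. Probab.* 9 (1981), 302–308.

[9] F. P. Kelly. *Reversibility and Stochastic Networks.* Wiley, 1979.

[10] J. Nash. Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* 80 (1958), 931–954.

[11] C.-H. Rhee, P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63 (2015), 1026–1043.

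[12] A. D. Sezer. Hitting probabilities of constrained random walks representing tandem networks. arXiv:2105.05474.

[13] R. J. Webber, D. Aristoff, G. Simpson. A splitting method to reduce MCMC variance. arXiv:2011.13899.
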